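\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\soc}{soc}

\title[Commuting matrices of size at most four]{A Short Count of the Similarity Classes of\\ Commuting Matrices of Size at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_{n,k}(q)$ count the commuting $k$-tuples of $n\times n$ matrices over $\F_q$ up to simultaneous similarity. A theorem of Sharma states that, for $n\leq 4$, this is a polynomial in $q$ with non-negative integer coefficients. We give a short proof, with closed formulas valid for all $k$. Once the simple summands of the corresponding modules are removed, it remains only to count ideals of colength at most four and tuples of $2\times 2$ matrices up to equivalence. We also obtain the generating functions $\sum_k c_{n,k}(q)t^k$, and correct the one previously given for $n=4$.
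\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Fix a prime power $q$ and a finite dimensional unital $\F_q$-algebra $\Cal{A}$. A unit of $\Cal{A}$ acts on a commuting $k$-tuple in $\Cal{A}$ by conjugating every entry. The orbits are the \textbf{simultaneous similarity classes}. Write $c_{\Cal{A},k}$ for their number, and put $h_{\Cal{A}}(t)=\sum_{k\geq 0}c_{\Cal{A},k}t^k$.

Our counts will be expressed through the Gaussian binomial coefficient $\gb{k}{r}$, the number of subspaces of codimension $r$ in $\F_q^k$. It vanishes for $r>k$, and it belongs to $\N[q]$, the set of polynomials in $q$ with non-negative integer coefficients. We use the standard identities (see Andrews \cite[Chapter 3]{Andrews})
\begin{gather}
\gb{k+1}{r}=\gb{k}{r}+q^{k+1-r}\gb{k}{r-1}=q^r\gb{k}{r}+\gb{k}{r-1},\label{EPascal}\\
\sum_{k\geq 0}\gb{k+j}{r}t^k=\frac{t^{r-j}}{(1-t)(1-qt)\cdots(1-q^rt)}\qquad(0\leq j\leq r).\label{ESeries}
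\end{gather}
The following elementary observation reduces the counting of tuples to that of linearly independent tuples.

\begin{lemma}\label{LRank}
Let a group $G$ act linearly on a finite dimensional $\F_q$-space $V$, and let $\Cal{W}$ be a $G$-stable set of subspaces of $V$. Let $\gamma_r$ be the number of orbits of linearly independent $r$-tuples with span in $\Cal{W}$. Then the $k$-tuples with span in $\Cal{W}$ form $\sum_{r=0}^{\dim V}\gamma_r\gb{k}{r}$ orbits.
\end{lemma}
\begin{proof}
A $k$-tuple is a linear map $\F_q^k\to V$, and $G$ does not change its kernel. The maps with a given kernel $K$ of codimension $r$ are the injections $\F_q^k/K\to V$. A basis of $\F_q^k/K$ identifies these with linearly independent $r$-tuples, respecting spans and the action of $G$.
\end{proof}

Taking $V=\Cal{A}$, and for $\Cal{W}$ the subspaces whose elements commute, we see from \eqref{ESeries} that $h_{\Cal{A}}(t)$ is a rational function. Sharma \cite{Sharma} proved this by induction on $\dim\Cal{A}$.

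\subsection{Matrices of Size at Most Four}
For $\Cal{A}=M_n(\F_q)$ we write $c_{n,k}(q)$ and $h_n(t)$. Our purpose is to prove the main theorem of \cite{Sharma}, together with the generating functions.

\begin{theorem}\label{Tmain}
Let $n\in\{2,3,4\}$ and $k\geq 1$. There is a polynomial with non-negative integer coefficients whose value at every prime power $q$ is $c_{n,k}(q)$. The functions $h_n(t)$ are those of Table~\ref{Tgen}, where
\begin{align*}
P(t)=1&+(q^2-q^5)t+(2q^2+q^3+2q^4-q^7)t^2\\
&-(q^5-q^6+2q^7+2q^9)t^3-q^8t^4.
\end{align*}
\end{theorem}

\begin{table}[h!]
\def\arraystretch{1.6}
\begin{equation*}
\begin{array}{cc}\hline
n & h_n(t)\\ \hline
1 & \frac{1}{1-qt}\\
2 & \frac{1}{(1-qt)(1-q^2t)}\\
3 & \frac{1+q^2t^2}{(1-qt)(1-q^2t)(1-q^3t)}\\
4 & \frac{P(t)}{(1-qt)(1-q^2t)(1-q^3t)(1-q^4t)(1-q^5t)}\\[0.4em] \hline
\end{array}
\end{equation*}
\caption{The functions $h_n(t)$ for $n\leq 4$}\label{Tgen}
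\end{table}

The last row differs from the one in \cite{Sharma}, beginning with the coefficient of $t^3$. Remark~\ref{RDiff} traces the difference to an averaging step in that paper.

Sharma builds a tuple one matrix at a time and follows its centralizer. For $n=4$ this takes branching rules for 22 types of matrices and six further types of tuples, a computer calculation with an $11\times 11$ matrix, and inequalities between partition numbers. We treat the whole tuple as a module and discard its simple summands. A dimension count then leaves three kinds of modules, two of which are dual to each other. Non-negativity can be read off from the resulting formula \eqref{E4}.

The structural ideas come from work on the classification of small modules. For $k=2$, over an algebraically closed field of characteristic zero, Moschetti and Ricolfi \cite{MR} classify the modules of length at most four by their number of generators. The action of $GL_2\times GL_2$ used in Lemma~\ref{LSquare}, and its analysis for pairs, occur there. Hua \cite{Hua} gives canonical forms for commuting nilpotent pairs of size four. Jagie{\l}{\l}a and Jelisiejew \cite{JJ}, in classifying tensors of minimal border rank, separate cyclic and cocyclic modules from the rest and split off generators lying in the socle, as we do in Lemma~\ref{LThree}. Nilpotent cyclic modules are points of punctual Hilbert schemes, whose enumeration in small length is known; see Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR}. What we add is the count of all modules over $\F_q$, for every $k$, in a visibly non-negative form. We assume no result of these papers. The proof uses only the Krull--Schmidt theorem and textbook commutative algebra.

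\subsection*{Notations}
Fix $k\geq 1$. Let $S=\F_q[x_1,\ldots,x_k]$ and $\m=(x_1,\ldots,x_k)$. A \emph{module} is an $S$-module of finite dimension over $\F_q$, and modules are counted up to isomorphism. Thus $c_{n,k}(q)$ is the number of modules of dimension $n$. The degree of a maximal ideal $\p$ is $\deg\p=\dim S/\p$. A module $M$ is \emph{nilpotent} if it is killed by a power of $\m$, and its socle is then $\soc M=\{v\in M:\m v=0\}$.

\section{Reduced Modules and Their Types}\label{S2}

\begin{defn}
A module is \textbf{reduced} if it has no simple direct summand. Let $\rho_n$ be the number of reduced modules of dimension $n$, and let $b_n$ be the number of these which are nilpotent.
\end{defn}

\begin{lemma}\label{LGlobal}
We have $c_{1,k}(q)=q^k$ and
\begin{align*}
c_{2,k}(q)&=q^k\bigl(c_{1,k}(q)+b_2\bigr),\\
c_{3,k}(q)&=q^k\bigl(c_{2,k}(q)+b_3\bigr),\\
c_{4,k}(q)&=q^k\left(c_{3,k}(q)+b_4+(q^k-1)\gb{k+1}{2}\right).
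\end{align*}
\end{lemma}
\begin{proof}
Sorting the $q^{km}$ algebra homomorphisms $S\to\F_{q^m}$ by their kernels gives $\sum_{\deg\p\mid m}\deg\p=q^{km}$. So semisimple modules, counted by dimension, have the generating function
$$\prod_{\p}\frac{1}{1-z^{\deg\p}}=\exp\sum_{m\geq 1}\frac{q^{km}z^m}{m}=\frac{1}{1-q^kz}.$$
By the Krull--Schmidt theorem, every module is the direct sum of a semisimple module and a reduced module, both unique up to isomorphism. Hence $c_{n,k}(q)=q^kc_{n-1,k}(q)+\rho_n$, where $c_{0,k}(q)=1$ and $\rho_1=0$.

A module is the direct sum of its $\p$-primary parts, and it is reduced exactly when all of them are. A non-zero reduced $\p$-primary module has length at least two, and so has dimension at least $2\deg\p$. There are $q^k$ maximal ideals of degree one, and a translation of the variables carries each of them to $\m$. Therefore $\rho_2=q^kb_2$ and $\rho_3=q^kb_3$.

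In dimension four we obtain $q^kb_4$ modules in the same way, and there are two further possibilities. The module may have parts of length two at two ideals of degree one, or a single part of length two at an ideal of degree two. In either case the ideals can be chosen in $(q^{2k}-q^k)/2$ ways. The reduced $\p$-primary modules of length two are the quotients $S/I$, where $I/\p^2$ is a hyperplane of the $S/\p$-vector space $\p/\p^2$. This space has dimension $k$, since $S$ is regular. The two possibilities thus contribute
$$\frac{q^{2k}-q^k}{2}\left(\Bigl(\frac{q^k-1}{q-1}\Bigr)^2+\frac{q^{2k}-1}{q^2-1}\right)=q^k(q^k-1)\gb{k+1}{2}$$
to $\rho_4$.
\end{proof}

It remains to find $b_2$, $b_3$ and $b_4$.

\begin{defn}
A nilpotent module $M$ is \textbf{cyclic} if $\dim M/\m M=1$, and \textbf{cocyclic} if $\dim\soc M=1$. It is \textbf{square} if $\dim M=4$ and $\soc M=\m M$ has dimension two.
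\end{defn}

\begin{lemma}\label{LThree}
A nilpotent module of dimension $2$, $3$ or $4$ is reduced if and only if it is cyclic, cocyclic or square.
\end{lemma}
\begin{proof}
Suppose $v\in\soc M$ and $v\notin\m M$. Any hyperplane containing $\m M$ but not $v$ is a submodule complementary to $\F_qv$. Conversely, a simple summand is spanned by such a $v$. So $M$ is reduced if and only if $\soc M\subseteq\m M$. In that case
$$\dim M/\m M+\dim\soc M\leq\dim M\leq 4.$$
Both terms on the left are positive. Either one of them is $1$, or both are $2$ and $M$ is square.

For the converse, square modules are reduced by the same criterion. Cyclic and cocyclic modules are indecomposable, because $\dim M/\m M$ and $\dim\soc M$ are additive over direct sums.
\end{proof}

The linear dual $M^*$ has socle $(M/\m M)^*$, so duality exchanges cyclic and cocyclic modules. We may therefore count the modules which are cyclic or cocyclic by the following rule:
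\begin{equation}\label{ERule}
\text{\emph{a cyclic module counts once if it is cocyclic, and twice if not.}}
\end{equation}
By Nakayama's lemma, a cyclic module $M$ is isomorphic to $S/I$ for a unique ideal $I$, its annihilator. The \textbf{type} of $M$ is the sequence of the non-zero numbers $\dim\m^iM/\m^{i+1}M$, $i\geq 0$. It begins with $1$ and has sum $\dim M$.

\begin{lemma}\label{LCyclic}
Among the cyclic modules of dimension $n\geq 2$,
\begin{enumerate}
\item $q^{(k-1)(n-2)}\gb{k}{1}$ have type $(1,\ldots,1)$, and these are all cocyclic;
\item $\gb{k}{n-1}$ have type $(1,n-1)$, and for $n\geq 3$ none of these is cocyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The type is $(1,\ldots,1)$ exactly when $\m/I$ is a principal ideal, that is, when the algebra $S/I$ is isomorphic to $R=\F_q[y]/(y^n)$. The socle of $R$ is a line. There are $(q^k-1)q^{k(n-2)}$ surjective algebra homomorphisms $S\to R$ taking $\m$ into $(y)$. The $(q-1)q^{n-2}$ automorphisms of $R$ act freely on them, and the orbits correspond to the kernels $I$.

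(2) Here $\m^2\subseteq I$, and $I/\m^2$ is an arbitrary subspace of codimension $n-1$ in $\m/\m^2$. The socle is $\m/I$.
\end{proof}

\section{The $2\times 2$ and $3\times 3$ Cases}\label{S33}
The only type in dimension two is $(1,1)$, and those in dimension three are $(1,1,1)$ and $(1,2)$. Lemmas~\ref{LThree} and~\ref{LCyclic} and the rule \eqref{ERule} give
$$b_2=\gb{k}{1},\qquad b_3=q^{k-1}\gb{k}{1}+2\gb{k}{2}.$$
By Lemma~\ref{LGlobal} and \eqref{EPascal},
\begin{equation}\label{E23}
c_{2,k}(q)=q^k\gb{k+1}{1},\qquad c_{3,k}(q)=q^k\left(\gb{k+2}{2}+\gb{k}{2}\right).
\end{equation}
Both expressions lie in $\N[q]$, and both equal $1$ at $k=0$. Summing them by \eqref{ESeries}, with $qt$ in place of $t$, gives $h_2(t)$ and $h_3(t)$. This settles Theorem~\ref{Tmain} for $n=2,3$.

\section{The $4\times 4$ Case}\label{S44}
In dimension four, Lemma~\ref{LCyclic} leaves two families uncounted: the cyclic modules of type $(1,2,1)$ and the square modules.

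\subsection{Cyclic Modules of Type $(1,2,1)$}
\begin{lemma}\label{L121}
Of the cyclic modules of type $(1,2,1)$, exactly $q^k\gb{k}{2}$ are cocyclic and $q^{k-2}(q+1)\gb{k}{2}$ are not.
\end{lemma}
\begin{proof}
Let $S/I$ have this type, and put $J=I+\m^2$. Then $S/J$ has type $(1,2)$, so there are $\gb{k}{2}$ choices for $J$. After a linear change of variables, $J=(x_3,\ldots,x_k)+\m^2$. The ideals $I$ giving this $J$ are precisely the hyperplanes of $J$ which contain $\m J$ and do not contain $\m^2$.

The space $J/\m J$ has basis $x_1^2,x_1x_2,x_2^2,x_3,\ldots,x_k$. So $I$ corresponds to a linear form $\lambda$ on this space, taken up to a scalar, for which the symmetric matrix
$$H=\bigl(\lambda(x_ix_j)\bigr)_{1\leq i,j\leq 2}$$
is non-zero. The $k-2$ values $\lambda(x_3),\ldots,\lambda(x_k)$ are arbitrary.

The socle of $S/I$ is spanned by the line $J/I$ and the elements $\alpha x_1+\beta x_2$ with $(\alpha,\beta)\in\ker H$. Thus $S/I$ is cocyclic exactly when $H$ is invertible. Up to scalars there are $q^2+q+1$ non-zero symmetric matrices $H$. Of these, $q+1$ are singular, one for each possible kernel, and $q^2$ are invertible.
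\end{proof}

\subsection{Square Modules}
\begin{lemma}\label{LSquare}
Put $e_k=\gb{k}{3}+(q^4-q^3)\gb{k}{4}$. The number of square modules is
$$\gb{k+1}{2}+(q+1)\gb{k}{2}+q\gb{4}{2}e_k.$$
\end{lemma}
\begin{proof}
In a basis of a square module $M$ which begins with a basis of $\m M$, the variable $x_i$ acts as $\left(\begin{smallmatrix}0&A_i\\0&0\end{smallmatrix}\right)$, with $A_i\in M_2(\F_q)$. Matrices of this shape always commute. They define a square module exactly when the span $W$ of the $A_i$ is \emph{non-degenerate}: no non-zero vector is killed by all of $W$, and no line contains the images of all of $W$. An isomorphism preserves $\m M$, so it has the shape $\left(\begin{smallmatrix}g&*\\0&h\end{smallmatrix}\right)$, and it replaces $A_i$ by $gA_ih^{-1}$. We may therefore apply Lemma~\ref{LRank} to $GL_2(\F_q)\times GL_2(\F_q)$ acting on $M_2(\F_q)$, with $\Cal{W}$ the set of non-degenerate subspaces. Clearly $\gamma_0=0$.

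\smallskip
\textbf{When $r=1$:} The matrix must be invertible, so $\gamma_1=1$.

\smallskip
\textbf{When $r=2$:} Let the pair be $(A,B)$. Recall that the similarity classes of non-scalar $2\times 2$ matrices correspond bijectively to monic quadratic polynomials. If $A$ is invertible, we make it the identity, and $B$ is then a non-scalar matrix up to similarity. This gives $q^2$ orbits. If $A$ is singular and $B$ is invertible, the same argument gives $q$ orbits. If both are singular, non-degeneracy says that they have distinct kernels and distinct images. Such pairs form the single orbit of $\bigl(\mathrm{diag}(1,0),\mathrm{diag}(0,1)\bigr)$. So $\gamma_2=q^2+q+1$.

\smallskip
\textbf{When $r=3$ or $4$:} The matrices with image in a given line form a two-dimensional space, as do those killing a given line. Hence $W$ is automatically non-degenerate. Moreover, since $3+2>4$, every line $L$ is the image of some $A\in W$. If $(g,h)$ fixes the tuple, then $gA=Ah$ for all $A\in W$, so $gL=L$ for every $L$. Thus $g$ is a scalar. Now $A(h-g)=0$ for all $A\in W$, so $h=g$. Every orbit therefore has $|GL_2(\F_q)|^2/(q-1)$ elements, and
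$$\gamma_3=\frac{(q^4-1)(q^4-q)(q^4-q^2)}{q^2(q-1)(q^2-1)^2}=q\gb{4}{2},\qquad \gamma_4=(q^4-q^3)\gamma_3.$$

The sum $\sum_r\gamma_r\gb{k}{r}$ takes the stated form because $\gb{k}{1}+q^2\gb{k}{2}=\gb{k+1}{2}$.
\end{proof}

\subsection{Non-negativity of the Coefficients}
We obtain $b_4$ by adding the square modules to the cyclic modules of Lemmas~\ref{LCyclic} and~\ref{L121}, the latter weighted as in \eqref{ERule}. The term $\gb{k+1}{2}$ of Lemma~\ref{LSquare} cancels the negative term of Lemma~\ref{LGlobal}, and we are left with
\begin{equation}\label{E4}
\begin{aligned}
\frac{c_{4,k}(q)}{q^k}={}&c_{3,k}(q)+q^k\gb{k+1}{2}+q^{2k-2}\gb{k}{1}+2\gb{k}{3}\\
&+\bigl(q^k+2q^{k-1}+2q^{k-2}+q+1\bigr)\gb{k}{2}+q\gb{4}{2}e_k.
\end{aligned}
\end{equation}
Every term but the last visibly lies in $\N[q]$ (for $k=1$, note that $\gb{k}{2}=0$). For the last term, \eqref{ESeries} gives
\begin{equation}\label{Ee}
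\begin{aligned}
\sum_{k\geq 0}e_kt^k&=\frac{t^3(1-q^4t)+(q^4-q^3)t^4}{(1-t)(1-qt)(1-q^2t)(1-q^3t)(1-q^4t)}\\
&=\frac{t^3}{(1-t)(1-qt)(1-q^2t)(1-q^4t)}.
\end{aligned}
\end{equation}
Expanding the geometric series shows that $e_k\in\N[q]$. Hence $c_{4,k}(q)\in\N[q]$.

\subsection{Calculating $h_4(t)$}
By \eqref{EPascal},
$$\gb{k+2}{3}+\gb{k+1}{3}=2\gb{k}{3}+(q^{k-1}+2q^{k-2})\gb{k}{2}+q^{2k-2}\gb{k}{1}.$$
Together with \eqref{E23}, this turns \eqref{E4} into
\begin{align*}
\frac{c_{4,k}(q)}{q^k}={}&q^k\left(\gb{k+2}{2}+\gb{k+1}{2}+(2+q^{-1})\gb{k}{2}\right)\\
&+\gb{k+2}{3}+\gb{k+1}{3}+(q+1)\gb{k}{2}+q\gb{4}{2}e_k.
\end{align*}
The right side equals $1$ at $k=0$. Put $u=qt$ and $d_i=1-q^iu$. Multiplying by $u^k$ and summing by \eqref{ESeries} and \eqref{Ee}, we get
$$h_4(t)=\frac{1+qu+(q+2q^2)u^2}{d_1d_2d_3}+\frac{u+u^2}{d_0d_1d_2d_3}+\frac{(q+1)u^2}{d_0d_1d_2}+\frac{q\gb{4}{2}u^3}{d_0d_1d_2d_4}.$$
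Over the common denominator $d_0d_1d_2d_3d_4$, the numerator is
$$1+(q-q^4)u+(2+q+2q^2-q^5)u^2-(q^2-q^3+2q^4+2q^6)u^3-q^4u^4,$$
which is $P(t)$. This completes the proof of Theorem~\ref{Tmain}.\qed

\begin{remark}\label{RDiff}
The function given for $n=4$ in the arXiv text of \cite{Sharma} exceeds ours by
$$\frac{(q^5-q^3)t^3}{(1-qt)(1-q^2t)(1-q^3t)(1-q^4t)}.$$
So the two counts agree for $k\leq 2$. For $k=3$, formula \eqref{E4} gives
$$q^{12}+q^{11}+3q^{10}+4q^9+8q^8+8q^7+11q^6+7q^5+5q^4+3q^3,$$
whereas the polynomial in \cite{Sharma} ends in $8q^5+5q^4+2q^3$.

The branching tables of that paper account for this difference. In its notation, the five types with rational canonical form $(3,1)$ are merged into one, with the weights they have among single matrices. Two of them, $(3,1)_1$ and $(2,1)_1(1)_1$, have total weight $1/q$, and each has $q^2$ more regular branches than the other three. But these weights do not persist for pairs. The tables give $2q^5-q^3-q^2$ classes of pairs which have one of the five types and whose first matrix has rational canonical form $(2,1,1)$ or $(2,2)$. Of these, $2q^4-q^3-q^2$ have one of the two special types, while the weight $1/q$ predicts $2q^4-q^2-q$. The averaging thus overcounts triples by $q^2(q^3-q)=q^5-q^3$.
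\end{remark}

\end{document}
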